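\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Dd}{\mathfrak{D}}
\newcommand{\Uu}{\mathfrak{U}}
\newcommand{\I}[1]{\mathbf{1}\{#1\}}

\begin{document}
\title{A short proof of the sampling representation for exchangeable coalescent trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gufler showed that every exchangeable random semi-ultrametric on $\N$ arises by iid sampling from a random marked metric measure space, and that this space can be read off from the semi-ultrametric. We obtain all assertions of his theorem from one application of de Finetti's theorem. To this end, we use the running minima of the distances to a sequence of reference leaves to place the starting vertices of the external branches isometrically and exchangeably in $\ell_1$. The case with dust needs no separate treatment.
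\end{abstract}

{\scriptsize\tableofcontents}

\section{Introduction}
\subsection{Background on coalescent trees and dust}
The genealogy of an infinite sample from a population, for instance the one given by Kingman's coalescent \cite{K82}, can be recorded in a matrix $\rho$, where $\rho(i,j)$ is twice the time back to the most recent common ancestor of the individuals $i$ and $j$. Such a matrix is a semi-ultrametric on $\N$, and we think of $\N$ as the set of leaves of a tree. If the order of the individuals carries no information, then $\rho$ is exchangeable.

In the spirit of de Finetti's theorem, one would like to view the leaves as independent samples from a random space. Evans \cite{E00} constructs such a space for Kingman's coalescent by completing $(\N,\rho)$. Greven, Pfaffelhuber, and Winter \cite{GPW09} treat the $\Lambda$-coalescents without dust, that is, without isolated leaves. Dust is a real obstruction: if all distances between distinct leaves equal $1$, then no iid sequence in a separable metric space has $\rho$ as its distance matrix.

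\subsection{The sampling representation and its proof}
Gufler \cite{G18} overcomes this obstruction by cutting off the external branches of the tree. He keeps their lengths $v(i)$ as marks, and he completes the set of their starting vertices with respect to the tree distance $r$. His main theorem \cite[Theorem 3.9]{G18}, which is Theorem~\ref{thm:repr} below, has three assertions: the empirical measures of the marked starting vertices converge, sampling from the limit reproduces the distribution of $\rho$, and the limit can be recovered from such a sample. It is the basis for his construction of tree-valued Fleming-Viot processes with dust, which we do not revisit here.

The difficulty is that the starting vertices lie in a space that is itself built from $\rho$, so de Finetti's theorem does not apply to them directly. Two proofs of the convergence are given in \cite[Section 10.4]{G18}. Both begin by discretizing the heights in the tree and showing that an associated partition has no singletons. The first continues with Kingman's correspondence and a sequence of couplings. The second conditions on the subtree of the odd leaves and verifies that the even leaves yield an exchangeable sequence in the resulting space. The other two assertions are then deduced from separate results on resampling and reconstruction \cite[Section 10.3]{G18}.

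We work in a space that does not depend on $\rho$. We set aside infinitely many leaves as reference leaves. For any other leaf $i$, we consider half the distance to the nearest of the first $k$ reference leaves. The increments of this quantity in $k$ form a vector $x(i)\in\ell_1$, and the strong triangle inequality shows in a few lines that a.\,s.
\[
\|x(i)-x(j)\|_1=r(i,j).
\]
The sequence $(x(i),v(i))_{i\in\N}$ is exchangeable in the Polish space $\ell_1\times\R_+$, and its de Finetti measure yields all three assertions together. None of the steps listed in the previous paragraph is needed.

Sections~\ref{sec:dist} and~\ref{sec:sampl} contain the definitions, which are those of \cite{G18}, and the statements. The proof is in Subsections~\ref{sec:embed} and~\ref{sec:proof}. Subsection~\ref{sec:meas} supplies the routine check that the objects in the theorem are measurable. No result of \cite{G18} is used.

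\subsection{Related literature}
\label{sec:lit}
The idea of embedding a tree into $\ell_1$, with a new coordinate for each new branch, is due to Aldous \cite{A93}, who uses it for leaf-tight families of trees. Closest to our construction is that of Forman, Haulk, and Pitman \cite[Section 4]{FHP18} for exchangeable hierarchies, which are trees without edge lengths. They index the leaves by $\Z$, use the negative integers as reference leaves, and map the positive integers to an exchangeable sequence in $\ell_1$ by means of running maxima of certain asymptotic frequencies. Our vectors $x(i)$ are the analog of theirs, with the given distances in place of these frequencies. The work \cite{FHP18} is also mentioned as related in \cite[Section 10.4]{G18}. Our contribution is the identity in Lemma~\ref{lem:iso}, which shows that such coordinates reproduce exactly the semi-metric $r$, and the short derivation of the full theorem from it.

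A division of the leaves into two infinite sets also occurs in Evans, Gr\"ubel, and Wakolbinger \cite[Section 7]{EGW17} and in Gufler's second proof. The latter contains the observation, used below, that external branch lengths can be computed from an infinite subset of the leaves. The general strategy of encoding an exchangeable structure as an exchangeable sequence is that of Aldous's proof \cite{A85} of Kingman's paintbox theorem.

Vershik \cite{V02} characterizes the distance matrix distributions of metric measure spaces without marks. Foutel-Rodier, Lambert, and Schertzer \cite{FLS21} give a different representation of exchangeable coalescents, in terms of nested interval-partitions.

\section{Distance matrices and external branches}
\label{sec:dist}
Let $\N=\{1,2,\ldots\}$ and $\R_+=[0,\infty)$. A semi-metric is allowed to vanish on pairs of distinct points. It is a semi-ultrametric if $\rho(i,k)\leq\rho(i,j)\vee\rho(j,k)$ for all $i,j,k$. We write $\Dd$ for the set of semi-metrics and $\Uu$ for the set of semi-ultrametrics on $\N$. These sets, and $\Dd\times\R_+^\N$, carry the topology of entrywise convergence.

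For $\rho\in\Uu$, we define $\beta(\rho)=(r,v)$ by
\[
v(i)=\tfrac12\inf_{j\in\N\setminus\{i\}}\rho(i,j),
\qquad
r(i,j)=\big(\rho(i,j)-v(i)-v(j)\big)\I{i\neq j}.
\]
In the tree, $v(i)$ is the length of the external branch of the leaf $i$, and $r(i,j)$ is the distance between the starting vertices of the external branches of $i$ and $j$. The matrix $r$ is nonnegative and symmetric, and for distinct $i,j,k$,
\[
r(i,j)+r(j,k)-r(i,k)\geq\big(\rho(i,j)\wedge\rho(j,k)\big)-2v(j)\geq 0.
\]
Thus $\beta$ is a measurable map from $\Uu$ to $\Dd\times\R_+^\N$. The map
\[
\alpha(r,v)=\big((v(i)+r(i,j)+v(j))\I{i\neq j}\big)_{i,j\in\N}
\]
reattaches the branches, so that $\alpha(\beta(\rho))=\rho$.

A random semi-ultrametric $\rho$ is exchangeable if
\begin{equation}
\label{eq:exch}
(\rho(p(i),p(j)))_{i,j\in\N}\quad\text{is distributed as}\quad\rho
\end{equation}
for all finite permutations $p$ of $\N$. Then \eqref{eq:exch} holds for all injections $p:\N\to\N$, since on any finite set an injection agrees with a finite permutation.

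\section{Sampling from marked metric measure spaces}
\label{sec:sampl}
\subsection{Preliminaries}
Following \cite{DGP11}, a marked metric measure space $(X,r,m)$ is a complete and separable metric space $(X,r)$ together with a Borel probability measure $m$ on $X\times\R_+$. Its marked distance matrix distribution is the image of $m^{\otimes\N}$ under the continuous map
\begin{equation}
\label{eq:sample}
(x(i),v(i))_{i\in\N}\mapsto\big((r(x(i),x(j)))_{i,j\in\N},(v(i))_{i\in\N}\big).
\end{equation}
Two spaces are called isomorphic if these distributions agree. We write $[X,r,m]$ for the isomorphy class, $\hat\M$ for the set of classes, and $\nu^\chi$ for the marked distance matrix distribution of $\chi\in\hat\M$. The image of $\nu^\chi$ under $\alpha$ is denoted by $\alpha(\nu^\chi)$.

The set $\hat\M$ carries the marked Gromov-weak topology, which is induced by the injection $\chi\mapsto\nu^\chi$ and weak convergence. In particular, $\hat\M$ is separable and metrizable. As $m\mapsto m^{\otimes\N}$ is weakly continuous,
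\begin{equation}
\label{eq:cont}
m\mapsto[X,r,m]\quad\text{is continuous for each fixed }(X,r).
\end{equation}

We use de Finetti's theorem in the following form. For every exchangeable sequence $(Y_i)_{i\in\N}$ in a Polish space, there is a random probability measure $m$ such that the $Y_i$ are conditionally iid with distribution $m$ given $m$, and $n^{-1}\sum_{i=1}^n\delta_{Y_i}$ converges weakly to $m$ a.\,s. The first part is \cite[Theorem 1.1]{Kal05}. The second part is the law of large numbers for empirical measures \cite[Theorem 11.4.1]{D02}, applied conditionally on $m$.

\subsection{The space associated with a marked distance matrix}
Given $(r,v)\in\Dd\times\R_+^\N$, we identify the integers at $r$-distance zero and let $(X,r)$ be the completion of the resulting metric space. On $X\times\R_+$, we consider the empirical measures
\[
m_n=\frac1n\sum_{i=1}^n\delta_{(i,v(i))}.
\]
Let $\hat\Dd^*$ be the set of those $(r,v)$ for which $m_n$ converges weakly to a probability measure $m$. We put $\hat\psi(r,v)=[X,r,m]$ for $(r,v)\in\hat\Dd^*$, and $\hat\psi(r,v)=[X,r,\delta_{(1,0)}]$ otherwise. The latter class does not depend on $(r,v)$.

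\begin{prop}
\label{prop:meas}
The set $\hat\Dd^*$ and the map $\hat\psi:\Dd\times\R_+^\N\to\hat\M$ are Borel measurable.
\end{prop}
We check this in Subsection~\ref{sec:meas}.

\subsection{The sampling representation}
\begin{thm}[Gufler {\cite[Theorem 3.9]{G18}}]
\label{thm:repr}
Suppose that $\rho$ is an exchangeable random element of $\Uu$, and put $\chi=\hat\psi(\beta(\rho))$. Suppose that $\rho'$ is a random element of $\Uu$ that has conditional distribution $\alpha(\nu^\chi)$ given $\chi$. Then the following hold:
\begin{enumerate}[label=(\roman*),ref=(\roman*)]
\item\label{it:conv} $\beta(\rho)\in\hat\Dd^*$ a.\,s.
\item\label{it:law} $\rho'$ has the same distribution as $\rho$.
\item\label{it:rec} $\hat\psi(\beta(\rho'))=\chi$ a.\,s.
\end{enumerate}
\end{thm}

We derive the theorem from the next proposition. Here $\ell_1$ is the separable Banach space of absolutely summable real sequences $x=(x_k)_{k\in\N}$. Its Borel sigma algebra is generated by the coordinates.

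\begin{prop}
\label{prop:l1}
For every exchangeable random element $\rho$ of $\Uu$, there is an exchangeable sequence $(x(i),v(i))_{i\in\N}$ in $\ell_1\times\R_+$ such that
\[
\big((\|x(i)-x(j)\|_1)_{i,j\in\N},(v(i))_{i\in\N}\big)\quad\text{is distributed as}\quad\beta(\rho).
\]
\end{prop}

\section{Proofs}
\subsection{Coordinates in \texorpdfstring{$\ell_1$}{l1}}
\label{sec:embed}
Let $\bar\rho$ be a semi-ultrametric on $\Z$. The negative integers serve as reference leaves. For $i,k\in\N$, we put $h_0(i)=0$ and
\begin{equation}
\label{eq:coord}
h_k(i)=\tfrac12\min_{1\leq l\leq k}\bar\rho(i,-l),
\qquad
x_k(i)=h_k(i)-h_{k-1}(i).
\end{equation}
The sequence $(h_k(i))_{k\geq1}$ is non-increasing, with a limit $h_\infty(i)\geq0$. Hence $x(i)=(x_k(i))_{k\in\N}$ belongs to $\ell_1$.

\begin{lem}
\label{lem:iso}
For $i,j\in\N$ and $c=\frac12\bar\rho(i,j)$,
\[
\|x(i)-x(j)\|_1=(c-h_\infty(i))^++(c-h_\infty(j))^+.
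\]
\end{lem}
\begin{proof}
Let $a_0=b_0=0$, and let $a_k=(c-h_k(i))^+$ and $b_k=(c-h_k(j))^+$ for $k\in\N$. Both sequences are non-decreasing.

By the strong triangle inequality, $\bar\rho(i,-l)\vee2c=\bar\rho(j,-l)\vee2c$ for all $l$. Taking the minimum over $l\leq k$ gives $h_k(i)\vee c=h_k(j)\vee c$, that is, $h_k(i)+a_k=h_k(j)+b_k$. The last equation also holds for $k=0$, whence
\[
x_k(i)-x_k(j)=(b_k-b_{k-1})-(a_k-a_{k-1}).
\]
Now $a_k>a_{k-1}$ requires $\bar\rho(i,-k)<2c$, and $b_k>b_{k-1}$ requires $\bar\rho(j,-k)<2c$. By the strong triangle inequality, these cannot both hold. Therefore
\[
|x_k(i)-x_k(j)|=(a_k-a_{k-1})+(b_k-b_{k-1}),
\]
and we sum over $k$.
\end{proof}

\begin{rem}
In the tree, $h_k(i)$ is the height at which the ancestral line of $i$ first meets an ancestral line of one of the leaves $-1,\ldots,-k$. For $k\geq2$, the number $|x_k(i)|$ is the length of the piece of the line of $i$ that is covered by the line of $-k$ and by no earlier one. The proof expresses that the lines of $i$ and $j$ agree above height $c$, and that no reference leaf covers parts of both below that height.
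\end{rem}

\begin{proof}[Proof of Proposition~\ref{prop:l1}]
Relabeling $\rho$ by a fixed bijection between $\N$ and $\Z$, we obtain an exchangeable semi-ultrametric $\bar\rho$ on $\Z$. By \eqref{eq:exch}, its restriction to $\N$ is distributed as $\rho$. Let $(r,v)$ be the image of this restriction under $\beta$, and define $x(i)$ by \eqref{eq:coord}.

Fix $i\in\N$. For an infinite set $J\subset\Z\setminus\{i\}$, let $v_J=\frac12\inf_{j\in J}\bar\rho(i,j)$. By \eqref{eq:exch}, the distribution of $v_J$ does not depend on $J$. Moreover, $v_J\geq v_{\Z\setminus\{i\}}$. Two real random variables that are ordered and have the same distribution are a.\,s.\ equal, so $v_J=v_{\Z\setminus\{i\}}$ a.\,s. The choices $J=-\N$ and $J=\N\setminus\{i\}$ give
\[
h_\infty(i)=v(i)\quad\text{a.\,s.}
\]
For distinct $i,j\in\N$, both $v(i)$ and $v(j)$ are at most $\frac12\bar\rho(i,j)$. Hence Lemma~\ref{lem:iso} yields
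\[
\|x(i)-x(j)\|_1=\bar\rho(i,j)-v(i)-v(j)=r(i,j)\quad\text{a.\,s.}
\]
Finally, $(x(i),h_\infty(i))$ is a fixed measurable function of the row $(\bar\rho(i,-l))_{l\in\N}$. These rows form an exchangeable sequence in $i\in\N$, and thus so do the pairs $(x(i),v(i))$.
\end{proof}

\subsection{Proof of the sampling representation}
\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:repr}]
Take $(x(i),v(i))_{i\in\N}$ from Proposition~\ref{prop:l1}, and put $r(i,j)=\|x(i)-x(j)\|_1$. Let $m$ be the random probability measure on $\ell_1\times\R_+$ that de Finetti's theorem associates with this sequence.

The closure $X$ of $\{x(i):i\in\N\}$ in $\ell_1$ is a completion of $(\N,r)$ via $i\mapsto x(i)$. Under this identification, $m_n=n^{-1}\sum_{i=1}^n\delta_{(x(i),v(i))}$, and these measures converge a.\,s.\ weakly to $m$ on $\ell_1\times\R_+$. They are concentrated on the closed set $X\times\R_+$. By the portmanteau theorem, so is $m$, and the convergence also holds on $X\times\R_+$. Thus, a.\,s.,
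\[
(r,v)\in\hat\Dd^*\qquad\text{and}\qquad
\hat\psi(r,v)=[X,\|\cdot\|_1,m]=[\ell_1,\|\cdot\|_1,m].
\]
Given $m$, the pairs $(x(i),v(i))$ are iid with distribution $m$. By \eqref{eq:sample}, the conditional distribution of $(r,v)$ given $m$ is therefore $\nu^{\hat\psi(r,v)}$. By \eqref{eq:cont}, $\hat\psi(r,v)$ is a.\,s.\ a measurable function of $m$. The tower property then shows that $\nu^{\hat\psi(r,v)}$ is also the conditional distribution of $(r,v)$ given $\hat\psi(r,v)$.

Since $\beta(\rho)$ is distributed as $(r,v)$, and $\hat\Dd^*$ and $\hat\psi$ are measurable, these conclusions carry over to $\beta(\rho)$. That is, \ref{it:conv} holds, and $\beta(\rho)$ has conditional distribution $\nu^\chi$ given $\chi$. Consequently $\rho=\alpha(\beta(\rho))$ has conditional distribution $\alpha(\nu^\chi)$ given $\chi$, so that
\[
(\chi,\rho')\quad\text{is distributed as}\quad(\chi,\rho).
\]
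This contains \ref{it:law}. It also gives \ref{it:rec}, because $(\chi,\rho)$ lies by definition in the measurable set $\{(\tilde\chi,\tilde\rho)\in\hat\M\times\Uu:\tilde\chi=\hat\psi(\beta(\tilde\rho))\}$.
\end{proof}

\subsection{Measurability}
\label{sec:meas}
As in \cite[Section 10.2]{G18}, we use the Cauchy criterion for $\hat\Dd^*$ and a pointwise approximation of $\hat\psi$.

\begin{proof}[Proof of Proposition~\ref{prop:meas}]
We equip $X\times\R_+$ with the complete metric $1\wedge(r(y,y')+|t-t'|)$ for points $(y,t)$ and $(y',t')$. The associated Wasserstein distance $W$ of order one is a complete metric for weak convergence of probability measures \cite[Corollary 6.13 and Theorem 6.18]{Vil09}. We have
\[
W(m_k,m_n)=\min_q\sum_{i=1}^k\sum_{j=1}^n q(i,j)\,\big(1\wedge(r(i,j)+|v(i)-v(j)|)\big),
\]
where $q$ ranges over the couplings of the uniform distributions on $\{1,\ldots,k\}$ and $\{1,\ldots,n\}$. The right-hand side is continuous in $(r,v)$. Hence
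\[
\hat\Dd^*=\Big\{(r,v):\inf_{N\in\N}\,\sup_{k,n\geq N}W(m_k,m_n)=0\Big\}
\]
is a Borel set.

The marked distance matrix distribution of $(X,r,m_n)$ is the distribution of the array $((r(U_i,U_j))_{i,j\in\N},(v(U_i))_{i\in\N})$, where the $U_i$ are iid uniform on $\{1,\ldots,n\}$. By dominated convergence, the map $(r,v)\mapsto[X,r,m_n]$ is continuous. By \eqref{eq:cont}, these maps converge pointwise to $\hat\psi$ on $\hat\Dd^*$. As $\hat\M$ is metrizable and $\hat\psi$ is constant outside $\hat\Dd^*$, the map $\hat\psi$ is measurable.
\end{proof}

\section*{List of notation}
{\small
$\Dd$, $\Uu$: semi-metrics and semi-ultrametrics on $\N$ (Section~\ref{sec:dist})\\
$\beta$, $\alpha$: removal and reattachment of the external branches (Section~\ref{sec:dist})\\
$[X,r,m]$, $\hat\M$: an isomorphy class and the space of all such classes (Section~\ref{sec:sampl})\\
$\nu^\chi$: marked distance matrix distribution of $\chi$ (equation~\eqref{eq:sample})\\
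$m_n$, $\hat\Dd^*$, $\hat\psi$: empirical measures, the set where they converge, and the limit space (Section~\ref{sec:sampl})\\
$h_k(i)$, $x(i)$: running minima and their vector of increments (equation~\eqref{eq:coord})
}

\end{document}
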